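\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\xG}{\mathbf{G}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Tri}{\mathfrak{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[An explicit $K_0$-avoiding dimension group]%
{An explicit $K_0$-avoiding dimension group\\ of integer-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


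\begin{abstract}
We give a short, self-contained proof of the following theorem of F.~Wehrung:
in every cardinality at least $\aleph_2$, there is a dimension group with an
order-unit of index~$2$ whose positive cone is not a V-homomorphic image of
the dimension monoid of any lattice. Our group consists of the integer-valued
functions that satisfy three kinds of linear equations, and the obstruction is
one inequality for lattice valuations, evaluated at one point. The same
argument applies to Wehrung's original group, and it gives directly his
negative answer to Goodearl's question about $K_0$ of unit-regular rings.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{dimension monoid} $\Dim L$ of a lattice $L$, introduced by
F.~Wehrung in \cite{WDim}, plays for lattices the role that the monoid $V(R)$
of isomorphism classes of finitely generated projective right modules plays
for a ring~$R$. As a commutative monoid, it has one generator $\Delta(x,y)$
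for each pair $x\leq y$ in $L$, and its defining relations are
\begin{itemize}
\item[(D0)] $\Delta(x,x)=0$;
\item[(D1)] $\Delta(x,z)=\Delta(x,y)+\Delta(y,z)$ whenever $x\leq y\leq z$;
\item[(D2)] $\Delta(x\wedge y,x)=\Delta(y,x\vee y)$.
\end{itemize}

Wehrung asked in \cite[Problem~4]{WDim} whether all conical refinement monoids
arise in this way. Earlier, K.\,R. Goodearl \cite{Good94} had asked about
representing dimension groups with an order-unit of index~$2$ as $K_0$ of
unit-regular rings. For dimension groups with order-unit and at most
$\aleph_1$ elements, both representations exist, by \cite{GoHa86} and
\cite{WDim}. In \cite{W06}, Wehrung answered both questions in the negative
by means of the following result. Our purpose is to give a simpler proof of
it.

\begin{mainthm}[Wehrung]
Let $\kappa\geq\aleph_2$ be a cardinal. There is a dimension group~$G$ of
cardinality~$\kappa$, with an order-unit of index~$2$, such that no lattice
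$L$ admits a V-homomorphism from $\Dim L$ onto $G^+$.
\end{mainthm}

The group used in \cite{W06} is obtained by freely adjoining an interpolation
operation within a quasivariety, and much of the work there goes into gaining
control of its elements, through retractions, simplicial subgroups, and
``smoothening interpolators''. The proof then reduces to modular lattices,
invokes a decomposition theorem from \cite{WDim}, and applies the free set
theorems of L\'az\'ar and of Kuratowski, each followed by a smoothening. Later
constructions \cite{Lift,Anti} reach further for rings and C*-algebras. They
start from a non-liftable cube of simplicial monoids and rely on the theory of
condensates \cite{GiWe}; the examples of index~$2$ in \cite{Lift} are obtained
at $\aleph_3$. We know of no earlier proof of the main theorem other than the
original one.

Two changes shorten that proof. First, we replace the free object by an
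explicit group $\xG(X)$ of integer-valued functions, in which interpolants can
be written down (Section~\ref{S:Group}). Second, we extract much less from a
V-homomorphism: we need only a lattice valuation whose values generate the
group, and this comes straight from (D0)--(D2), for an arbitrary lattice
(Section~\ref{S:Val}). One application of Kuratowski's theorem shows that
there is no such valuation (Section~\ref{S:Proof}). Thus the free
construction, the smoothenings, the reduction to modular lattices, the
decomposition theorem, and L\'az\'ar's theorem all disappear. As we include
the few lines that prove Kuratowski's theorem, the proof of the main theorem
depends on no outside result.

The general strategy remains Wehrung's. Applying Kuratowski's theorem to
finite supports goes back to \cite{NonMeas}. The final inequality
\eqref{Eq:Final}, the numerical values that violate it, and the pigeonhole
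step before it all have counterparts in the proof of
\cite[Theorem~6.2]{W06}; our group is designed so that this violation occurs
at a point of the domain of its functions. The definition of $\xG(X)$ is close
in spirit to the condensates of \cite{GiWe,Lift}, and arguing point by point
is reminiscent of M.~Plo\v{s}\v{c}ica's topological study \cite{Plos} of
congruence lattices in the varieties~$\mathcal{M}_n$.

\section{Basic concepts}\label{S:Basic}

A homomorphism $\mu\colon P\to Q$ of commutative monoids is a
\emph{V-homomorphism} if every decomposition $\mu(r)=a+b$ in $Q$ comes from a
decomposition $r=p+q$ in $P$ with $\mu(p)=a$ and $\mu(q)=b$.

Let $G$ be a partially ordered abelian group, with positive cone $G^+$. It is
a \emph{dimension group} if it is directed ($G=G^+-G^+$), is unperforated
($nf\geq0$ implies $f\geq0$, for each integer $n>0$), and has interpolation
(whenever $f_0,f_1\leq g_0,g_1$, some $h$ satisfies
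$f_0,f_1\leq h\leq g_0,g_1$). An element $e\in G^+$ is an \emph{order-unit}
if each element of $G$ lies below a positive multiple of $e$; a group with an
order-unit is directed. The \emph{index} of $e$ is the least $n$ such that no
$f>0$ satisfies $(n+1)f\leq e$. Closed intervals, in groups or in lattices,
are written $[x,y]$.

By a \emph{valuation} on a lattice $M$ we shall always mean an
\emph{order-preserving} map $\nu$ from $M$ to a partially ordered abelian
group such that
\[
\nu(x)+\nu(y)=\nu(x\vee y)+\nu(x\wedge y),\quad\text{for all }x,y\in M.
\]
The next lemma is classical. Part (i) is a form of the triangle inequality in
metric lattices, cf. \cite[Chapter~X]{Birk}.

\begin{lemma}\label{L:Val}
Let $\nu$ be a valuation on a lattice $M$, and let $x,y,z\in M$.
\begin{itemize}
\item[\textup{(i)}] $\nu(x\wedge y)+\nu(y\wedge z)\leq\nu(y)+\nu(x\wedge z)$.
\item[\textup{(ii)}] If $\nu$ takes its values in $\set{0,1}\subset\ZZ$, then
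$\nu(x\wedge y)=\nu(x)\nu(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The join of $x\wedge y$ and $y\wedge z$ lies below $y$, and their meet
lies below $x\wedge z$.

(ii) If $\nu(x)=\nu(y)=1$, then $\nu(x\wedge y)=2-\nu(x\vee y)=1$. Otherwise
$\nu(x\wedge y)=0$, as $\nu$ preserves order.
\end{proof}

The only infinite combinatorics that we need is the following case of
Kuratowski's Free Set Theorem \cite{Kura51}. We recall the standard proof.

\begin{lemma}\label{L:Kura}
Let $|Y|\geq\aleph_2$, and let $\Psi$ assign a finite set to each two-element
subset of~$Y$. Then there is a three-element set $Z\subseteq Y$ such that
$\zeta\notin\Psi(Z\setminus\set{\zeta})$ for each $\zeta\in Z$.
\end{lemma}

\begin{proof}
Take $Y_0\subset Y_1\subset Y$ with $|Y_0|=\aleph_0$ and $|Y_1|=\aleph_1$.
Choose $\gamma\in Y\setminus Y_1$ outside all $\Psi(\set{\xi,\eta})$ with
$\xi\neq\eta$ in $Y_1$; this excludes at most $\aleph_1$ elements. Choose
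$\beta\in Y_1\setminus Y_0$ outside all $\Psi(\set{\xi,\gamma})$ with
$\xi\in Y_0$; this excludes at most $\aleph_0$ elements. Choose
$\alpha\in Y_0$ outside the finite set $\Psi(\set{\beta,\gamma})$, and put
$Z=\set{\alpha,\beta,\gamma}$.
\end{proof}

\section{The dimension group $\xG(X)$}\label{S:Group}

From now on $X$ is an infinite set. We write $\Pow(X)$ for its powerset and
$\Tri(X)$ for the set of ordered triples of distinct elements of $X$. The
elements of our group will be functions on the disjoint union of these two
sets.

\begin{definition}\label{D:G}
A \emph{support} of a function $f\colon\Pow(X)\sqcup\Tri(X)\to\ZZ$ is a finite
set $S\subseteq X$ such that, for all $A\in\Pow(X)$ and all
$\tau=(\alpha,\beta,\gamma)\in\Tri(X)$,
\begin{align}
f(A)&=f(A\cap S),\tag{S1}\\
f(\tau)&=f(\set{\alpha,\beta,\gamma})+f(\es)
 &&\text{if }\alpha\notin S\text{ or }\gamma\notin S,\tag{S2}\\
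f(\tau)&=f(\set{\alpha})+f(\set{\gamma})
 &&\text{if }\beta\notin S.\tag{S3}
\end{align}
We let $\xG(X)$ be the set of all functions that have a support, with
pointwise addition and order.
\end{definition}

Any finite subset of $X$ containing a support of $f$ is again a support of
$f$, so finitely many members of $\xG(X)$ always have a common support. Since
(S1)--(S3) are linear in $f$, it follows that $\xG(X)$ is a partially ordered
abelian group.

Define functions $\be$ and $\ba_\xi$, for $\xi\in X$, as follows. The
function $\be$ is $1$ on all sets and $2$ on all triples. The function
$\ba_\xi$ is $1$ on the sets and triples in which $\xi$ occurs, and $0$
elsewhere. They have supports $\es$ and $\set{\xi}$, respectively, and
$0\leq\ba_\xi\leq\be$.

\begin{lemma}\label{L:Group}
$\xG(X)$ is a dimension group of cardinality $|X|$, in which $\be$ is an
order-unit of index~$2$.
\end{lemma}

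\begin{proof}
A function with support $S$ is determined by its values on the finite set
$\Pow(S)\sqcup\Tri(S)$, and each of its other values is one of these or a sum
of two of them. So each finite $S$ supports only countably many functions; as
the $\ba_\xi$ are distinct, $|\xG(X)|=|X|$. It also follows that all members
of $\xG(X)$ are bounded, so $\be$ is an order-unit. Unperforation is clear, as
the order is pointwise.

If $0\leq3f\leq\be$, then $f=0$, because $f$ is integer-valued. On the other
hand, the characteristic function $f$ of a single triple
$(\alpha,\beta,\gamma)$ has support $\set{\alpha,\beta,\gamma}$ and satisfies
$0<2f\leq\be$. Thus $\be$ has index~$2$.

To prove interpolation, let $f_0,f_1\leq g_0,g_1$ have a common support $S$.
Put
\[
h=\max(f_0,f_1)\quad\text{on }\Pow(X)\sqcup\Tri(S).
\]
Then $h$ satisfies (S1). At each remaining triple
$\tau=(\alpha,\beta,\gamma)$, at least one of (S2) and (S3) applies, and we
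use it to define $h(\tau)$. If both apply, then $S$ omits $\beta$ and one of
$\alpha$, $\gamma$, by symmetry say $\gamma$. By (S1), both rules then give
$h(\set{\alpha})+h(\es)$. So $h$ is well defined and has support $S$. The
inequalities $f_0,f_1\leq h\leq g_0,g_1$ clearly hold on
$\Pow(X)\sqcup\Tri(S)$. For each remaining triple $\tau$ there are
$A,B\in\Pow(X)$ such that $k(\tau)=k(A)+k(B)$ for all five functions
$k\in\set{f_0,f_1,h,g_0,g_1}$. Adding the inequalities at $A$ and at $B$ gives
them at~$\tau$.
\end{proof}

\section{Valuations from V-homomorphisms}\label{S:Val}

The following lemma is all that we shall use about dimension monoids.

\begin{lemma}\label{L:Gen}
Let $L$ be a lattice, let $G$ be a partially ordered abelian group, and let
$e$ lie in the image of a V-homomorphism $\mu\colon\Dim L\to G^+$. Then there
are a lattice $M$ and a valuation $\nu\colon M\to[0,e]$ such that the subgroup
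of $G$ generated by the values of $\nu$ contains $[0,e]$.
\end{lemma}

\begin{proof}
Put $\delta(x,y)=\mu(\Delta(x,y))$, for $x\leq y$ in $L$, and write
$e=\mu(r)$ with $r=\sum_{i<n}\Delta(u_i,v_i)$. Define
\[
M=\prod_{i<n}[u_i,v_i],\qquad\nu(x)=\sum_{i<n}\delta(u_i,x_i).
\]
By (D1),
\begin{equation}\label{Eq:Diff}
\nu(y)-\nu(x)=\sum_{i<n}\delta(x_i,y_i),\quad\text{for all }x\leq y
\text{ in }M.
\end{equation}
So $\nu$ preserves order and takes its values in $[0,e]$. By \eqref{Eq:Diff}
and (D2), it is a valuation. Let $H$ be the subgroup generated by its values.
Call an interval $[x,y]$ of $L$ \emph{good} if $\delta(s,t)\in H$ whenever
$x\leq s\leq t\leq y$. Applying \eqref{Eq:Diff} to elements that differ only
in the $i$th coordinate, we see that each $[u_i,v_i]$ is good.

We shall check that goodness respects the relations (D0)--(D2). For $s\leq t$
and any $w$ in $L$, applying (D1), (D2), and (D1) in turn gives
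\begin{align*}
\delta(s\wedge w,s)+\delta(s,t)
&=\delta(s\wedge w,t\wedge w)+\delta(t\wedge w,t)\\
&=\delta(s\wedge w,t\wedge w)+\delta(w,t\vee w)\\
&=\delta(s\wedge w,t\wedge w)+\delta(w,s\vee w)+\delta(s\vee w,t\vee w).
\end{align*}
The terms $\delta(s\wedge w,s)$ and $\delta(w,s\vee w)$ are equal by (D2).
Cancelling them in $G$, we obtain an identity familiar from modular lattices:
\begin{equation}\label{Eq:Split}
\delta(s,t)=\delta(s\wedge w,t\wedge w)+\delta(s\vee w,t\vee w).
\end{equation}
Now we have the following.
\begin{itemize}
\item[(0)] Each interval $[x,x]$ is good, by (D0).

\item[(1)] For $x\leq y\leq z$, the interval $[x,z]$ is good if and only if
$[x,y]$ and $[y,z]$ are good. ``Only if'' is trivial, and ``if'' follows from
\eqref{Eq:Split} with $w=y$.

\item[(2)] The interval $[x\wedge y,x]$ is good if and only if $[y,x\vee y]$
is good. Indeed, for $s\leq t$ in the first interval, $s\wedge y=t\wedge y$,
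so \eqref{Eq:Split} gives $\delta(s,t)=\delta(s\vee y,t\vee y)$, with both
arguments in the second interval. Dually, for $s\leq t$ in the second
interval, $\delta(s,t)=\delta(s\wedge x,t\wedge x)$, with both arguments in
the first.
\end{itemize}
Hence there is a monoid homomorphism $\chi\colon\Dim L\to(\set{0,1},\max)$
such that $\chi(\Delta(x,y))=0$ exactly when $[x,y]$ is good. In particular,
$\chi(r)=0$.

Let $a\in[0,e]$. As $\mu(r)=a+(e-a)$, we can write $r=p+q$ with $\mu(p)=a$.
Then $\chi(p)=0$, so $p$ is a sum of generators $\Delta(x,y)$ with $[x,y]$
good. Therefore $a=\mu(p)\in H$.
\end{proof}

\section{Proof of the main theorem}\label{S:Proof}

We first prove a statement about valuations alone.

\begin{theorem}\label{T:NoVal}
Let $M$ be a lattice and let $\nu\colon M\to[0,\be]\subseteq\xG(X)$ be a
valuation whose values generate a subgroup containing every $\ba_\xi$. Then
$|X|\leq\aleph_1$.
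\end{theorem}

\begin{proof}
Assume that $|X|\geq\aleph_2$. For each $\xi\in X$, the members of $\xG(X)$
that take the same value at $\es$ and at $\set{\xi}$ form a subgroup that
omits $\ba_\xi$. So there is $x_\xi\in M$ such that $\nu(x_\xi)$ takes
different values at these two points. These values are $0$ and $1$ in some
order, and the order is the same for all $\xi$ in some $Y\subseteq X$ of
cardinality~$\aleph_2$. Replacing, if necessary, $M$ by its dual and $\nu$ by
the valuation $x\mapsto\be-\nu(x)$, we may assume that
\begin{equation}\label{Eq:01}
\nu(x_\xi)(\es)=0\quad\text{and}\quad\nu(x_\xi)(\set{\xi})=1,
\quad\text{for all }\xi\in Y.
\end{equation}

For $\xi,\eta\in Y$, possibly equal, put
$\bc_{\xi,\eta}=\nu(x_\xi\wedge x_\eta)$ and choose a support
$S_{\xi,\eta}=S_{\eta,\xi}$ of this function. Apply Lemma~\ref{L:Kura} to
$\Psi(\set{\xi,\eta})=S_{\xi,\xi}\cup S_{\xi,\eta}\cup S_{\eta,\eta}$. We
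obtain a three-element set $Z=\set{\alpha,\beta,\gamma}\subseteq Y$ such that
\begin{equation}\label{Eq:Free}
S_{\xi,\eta}\cap Z\subseteq\set{\xi,\eta},
\quad\text{for all }\xi,\eta\in Z,\text{ possibly equal}.
\end{equation}

Let $A\subseteq Z$ and $\xi,\eta\in Z$. Since $\nu(x_\xi)=\bc_{\xi,\xi}$, it
follows from (S1) and \eqref{Eq:Free} that
$\nu(x_\xi)(A)=\nu(x_\xi)(A\cap\set{\xi})$. By \eqref{Eq:01}, this is $1$ if
$\xi\in A$ and $0$ otherwise. As $x\mapsto\nu(x)(A)$ is a $\set{0,1}$-valued
valuation, Lemma~\ref{L:Val}(ii) yields
\begin{equation}\label{Eq:OnSets}
\bc_{\xi,\eta}(A)=
\begin{cases}
1,&\text{if }\set{\xi,\eta}\subseteq A,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

Now evaluate at the triple $\tau=(\alpha,\beta,\gamma)$. By \eqref{Eq:Free},
rule (S2) applies to $\bc_{\alpha,\beta}$, $\bc_{\beta,\gamma}$, and
$\bc_{\beta,\beta}$, while rule (S3) applies to $\bc_{\alpha,\gamma}$. So, by
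\eqref{Eq:OnSets},
\[
\bc_{\alpha,\beta}(\tau)=\bc_{\beta,\gamma}(\tau)=\bc_{\beta,\beta}(\tau)=1+0,
\qquad\bc_{\alpha,\gamma}(\tau)=0+0.
\]
But Lemma~\ref{L:Val}(i) gives
\begin{equation}\label{Eq:Final}
\bc_{\alpha,\beta}+\bc_{\beta,\gamma}\leq
\bc_{\beta,\beta}+\bc_{\alpha,\gamma},
\end{equation}
which at $\tau$ reads $2\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
Take $G=\xG(X)$ with $|X|=\kappa$. By Lemma~\ref{L:Group}, this is a dimension
group of cardinality $\kappa$ with the order-unit $\be$ of index~$2$. If a
V-homomorphism $\Dim L\to G^+$ were surjective, or merely had $\be$ in its
image, then Lemma~\ref{L:Gen} would provide a valuation as in
Theorem~\ref{T:NoVal}, and so $\kappa\leq\aleph_1$, a contradiction.
\end{proof}

The rest of the paper records consequences. First, $\xG(X)$ has the same
threshold of representability as the group in \cite[Corollary~6.3]{W06}, and
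the deduction is the same as there. Rings are unital.

\begin{corollary}\label{C:Equiv}
For an infinite set $X$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\xG(X)^+\cong\Dim L$ for some lattice $L$;
\item[\textup{(ii)}] $\xG(X)^+\cong V(R)$ for some von Neumann regular ring
$R$;
\item[\textup{(iii)}] $\xG(X)\cong K_0(R)$, as ordered groups, for some
unit-regular ring $R$;
\item[\textup{(iv)}] $|X|\leq\aleph_1$.
\end{itemize}
\end{corollary}

\begin{proof}
We have just proved (i)$\Rightarrow$(iv). By \cite[Theorem~1.5]{GoHa86}, a
dimension group with order-unit and at most $\aleph_1$ elements is $K_0$ of a
locally matricial algebra. Such algebras are unit-regular, so
(iv)$\Rightarrow$(iii). Since $V(R)\cong K_0(R)^+$ for unit-regular $R$, we
have (iii)$\Rightarrow$(ii). Finally, for regular $R$ it follows from
\cite[Proposition~10.31]{WDim} that $V(R)$ is isomorphic to the dimension
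monoid of the lattice of principal right ideals of $M_2(R)$, so
(ii)$\Rightarrow$(i).
\end{proof}

\begin{remark}
The implication (ii)$\Rightarrow$(iv), which answers Goodearl's question,
needs no dimension monoids. Identify $V(R)$ with $\xG(X)^+$ and let $P$ be a
module with isomorphism class $[P]=\be$. The direct summands of $P$ are its
finitely generated submodules, and they form a lattice under sum and
intersection \cite[Theorems~1.11 and~2.3]{GvnRR}. On this lattice
$I\mapsto[I]$ is a valuation, because the exact sequence
$0\to I\cap J\to I\oplus J\to I+J\to0$ splits. Its image is $[0,\be]$, so
Theorem~\ref{T:NoVal} applies.
\end{remark}

\begin{remark}
We also recover \cite[Theorem~6.2]{W06}, which concerns Wehrung's own
group~$\xF(X)$. That group has an order-unit $e$ and generators
$a_\xi\in[0,e]$, for $\xi\in X$. By Lemma~\ref{L:Group} and the universal
property defining $\xF(X)$, there is a positive homomorphism
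$\varphi\colon\xF(X)\to\xG(X)$ with $\varphi(e)=\be$ and
$\varphi(a_\xi)=\ba_\xi$. Suppose that $e$ lies in the image of a
V-homomorphism $\Dim L\to\xF(X)^+$, and let $\nu$ be given by
Lemma~\ref{L:Gen}. Then Theorem~\ref{T:NoVal} applies to $\varphi\circ\nu$,
so $|X|\leq\aleph_1$.
\end{remark}

Our argument needs $\aleph_2$ elements in Lemma~\ref{L:Kura}. It therefore
says nothing about the problem that closes \cite{W06}, on representing conical
refinement monoids of size at most $\aleph_1$ by modular lattices.

\end{document}
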